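\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bZ{\mathbb Z}
\newcommand\bR{\mathbb R}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\Sq{\mathrm{Sq}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\HH{H}

\title{Pauli stabilizer codes with only mobile excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

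\begin{document}

\begin{abstract}
A translation-invariant topological Pauli stabilizer code on a three-dimensional lattice of qudits of prime dimension, if it has finitely many types of point charge, is Clifford-equivalent to a stack of toric codes. For qubits, one member of the stack may have a fermionic charge. I prove this, together with the corresponding classification in every dimension. For three-dimensional codes with fractons, I show that the mobile particles always split off as toric codes. The three-dimensional classification is a lattice counterpart of Johnson-Freyd's cohomological classification of (3+1)D topological orders with one nontrivial particle.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Fix a prime $p$ and a dimension $D\geq 2$, and put finitely many $p$-dimensional qudits at each site of $\bZ^D$. A \emph{Pauli code} is a translation-invariant family of commuting, finitely supported Pauli operators which is topological: every finitely supported Pauli operator commuting with the family is, up to a phase, a product of its members. Two codes are \emph{equivalent} if, after enlarging the unit cell and adding ancillas in a product state, a translation-invariant Clifford quantum cellular automaton (QCA) carries one stabilizer group to the other, up to phases. A code is \emph{mobile} if it has finitely many types of excitation of each dimension. Precise definitions are in \S\ref{sub.codes}--\ref{sub.exc}.

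Every code with $D=2$ is mobile. For $D=3$, mobility says only that there are finitely many types of point charge. In any dimension, it holds as soon as the ground state degeneracy on tori is bounded (Remark~\ref{rem.bounded}). I will prove:

\begin{mainthm}
Every mobile Pauli code is equivalent to exactly one stack
$$\bigoplus_{1\leq j\leq D/2} \cR_j^{\oplus n_j}\oplus \cS_j^{\oplus \epsilon_j},\qquad n_j\geq 0,\quad \epsilon_j\in\{0,1\},$$
where $\epsilon_j=0$ unless $p=2$ and $j<D/2$. In particular, a three-dimensional Pauli code with finitely many types of point charge is equivalent to a stack of toric codes, at most one of which is fermionic.
\end{mainthm}

The building blocks are constructed in \S\ref{sub.toric}:
\begin{itemize}
\item $\cR_j$ is the toric code with one qudit on each $j$-cell of the cubic lattice \cite{DKLP}. Its excitations have dimensions $j-1$ and $D-j-1$.
\item $\cS_j$ is a qubit code with the same excitations and braiding as $\cR_j$, in which the $(j{-}1)$-dimensional excitation has nontrivial self-statistics. For $D=3$, $\cS_1$ is the fermionic toric code; compare \cite{LW,CK}.
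\end{itemize}
Part of the argument does not need mobility, and gives:

\begin{theorem}\label{thm.fracton}
Every three-dimensional Pauli code is equivalent to $\cR_1^{\oplus n}\oplus\cS_1^{\oplus\epsilon}\oplus X$, where $X$ has no mobile particles and has a translation-invariant set of local stabilizer generators with no relations among them. Here $\epsilon\in\{0,1\}$, with $\epsilon=0$ for odd $p$, and both $n$ and $\epsilon$ are invariants.
\end{theorem}

\begin{remark}
The case $D=2$ of the Main Theorem is due to Bomb\'in \cite{Bombin} and Haah \cite{Haah2D}, and the language of modules over Laurent polynomials is from \cite{Haah13}. The three-dimensional statement has been expected for some time; see for instance \cite{DKCW}. Yoshida \cite{Yoshida} found that three-dimensional codes with size-independent degeneracy have the string and membrane logical operators of toric codes.

The closest work in general dimension is that of Ruba and Yang \cite{RY}, who introduced the higher charge modules, related their finiteness to mobility, and constructed the braiding. Yang and Yu \cite{YY} use $L$-theory to classify mobile codes up to gapped interfaces, a much coarser relation under which a toric code is trivial. To my knowledge, no complete set of invariants for the equivalence considered here was known for any $D\geq3$.
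\end{remark}

\begin{remark}
The three-dimensional statement is a lattice counterpart of \cite{JF}, where Johnson-Freyd classifies the (3+1)D topological orders with one nontrivial particle. There the underlying $2$-category is standard, and the braided structure is a cohomology class built from three terms: a linking term $EM$, a fermion term $\Sq^2E$, and a string term $\Sq^2\Sq^1M$. He also obtains the list as a set of descent data for a single standard object, and measures anomalies in a spectrum of Witt groups.

The proof here has a similar outline. Once its commutation form is forgotten, a mobile code is standard (Lemma~\ref{lem.standard}). The form is a descent datum for the involution that exchanges its two arguments, and it has a class in a small cohomology group (Section~\ref{sec.examples}). A Witt group decides which classes occur (\S\ref{sub.anomaly}). For $D=3$ and $p=2$ the group has room for the linking and fermion terms only. So there are two mobile qubit codes with one nontrivial particle, matching the orders $\cR$ and $\cS$ of \cite{JF}. There is none left over for the third order $\cT$, in agreement with the anomaly found in \cite{JF,FHH}.
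\end{remark}

\begin{remark}
One may prefer circuits to QCAs. Haah \cite{HaahQCA} shows that periodic Clifford QCAs, modulo Clifford circuits and shifts, form the trivial group unless either $p=2$ and $D\geq3$ is odd, or $p$ is odd and $D\equiv3 \pmod 4$. In those cases the group has order $2$ and $4$ respectively. For any Clifford QCA $\alpha$, the QCA $\alpha\otimes\alpha^{-1}$ is a Clifford circuit \cite{ANW}, and it carries $X\oplus\alpha(\text{ancillas})$ to $\alpha(X)\oplus\text{ancillas}$. Hence circuits and shifts bring every mobile code to its normal form, stacked with one of at most four fixed codes without excitations. I do not determine when the normal form can absorb that last factor. Nor do I treat composite qudit dimensions or non-Clifford equivalences.
\end{remark}

The rest of this section sets up the algebra. Section~\ref{sec.examples} constructs the invariants and the examples, and Section~\ref{sec.proof} proves the theorems.

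\subsection{Codes as pairs of modules}\label{sub.codes}

Write $k=\mathbb F_p$, $\Lambda_\ell=\ell\bZ^D$ and $R_\ell=k[\Lambda_\ell]$. All modules, maps and bilinear maps will be equivariant for some $\Lambda_\ell$. I call $\ell$ the \emph{scale}, and write $R$ for $R_\ell$ at the current scale. To \emph{coarse-grain} is to replace $\ell$ by a multiple. The ring $R$ is regular of dimension $D$, and its finitely generated projective modules are free \cite{Swan}.

A finitely generated free module $P$ has a $k$-basis consisting of the translates of an $R$-basis. Let $P^*$ be the space of functionals with finite support in this basis. It is again free, it is unaffected by coarse-graining, and $P^{**}=P$. All bilinear maps $\beta:P\times P'\to k$ will be \emph{local}, meaning that $\beta(u,-)\in P'^*$ for every $u$. Set $\beta^\dagger(u,v)=\beta(v,u)$. The $k$-basis has a translation-invariant total order. Taking upper triangular parts therefore shows that
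\begin{equation}\label{eq.triangular}
\text{every alternating bilinear map on $P$ equals $\gamma-\gamma^\dagger$ for some $\gamma$.}
\end{equation}

\begin{definition}
A \emph{pair} $X=(P,L)$ is a finitely generated free module $P$ with a submodule $L$. Write $M=P/L$. The \emph{dual pair} is $X^*=(P^*,L^\perp)$.

A \emph{morphism} $X\to X'$ is a module map $P\to P'$ sending $L$ into $L'$. It is \emph{null} if it is the sum of a map vanishing on $L$ and a map with image in $L'$.

A \emph{form} on $X\times X'$ is a bilinear map $P\times P'\to k$ vanishing on $L\times L'$, or equivalently a morphism $X\to X'^*$. It is \emph{null} if this morphism is null, that is, if it is the sum of a form vanishing on $L\times P'$ and a form vanishing on $P\times L'$.

An alternating form on $X\times X$ is \emph{exact} if it equals $\beta-\beta^\dagger$ for a null form $\beta$.
\end{definition}

Any composite involving a null morphism is null. So pulling back a form along a null morphism, in either variable, gives a null form. In the definition of exactness one may take $\beta$ to vanish on $P\times L$, by replacing its other summand $\beta'$ with $-\beta'^\dagger$.

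\begin{lemma}\label{lem.null}
Let $\omega$ be an alternating form on $X'$. If $f,f':X\to X'$ differ by a null morphism, then $f'^*\omega-f^*\omega$ is exact.
\end{lemma}
\begin{proof}
It suffices to treat the cases where $e=f'-f$ has image in $L'$ or vanishes on $L$. The difference is $\beta-\beta^\dagger+e^*\omega$, where $\beta=\omega(f-,e-)$ is null. In the first case $e^*\omega=0$. In the second, write $\omega=\gamma-\gamma^\dagger$ by \eqref{eq.triangular}; then $e^*\gamma$ is a null form.
\end{proof}

\begin{definition}
A \emph{code} is a pair $X$ with an alternating form $\omega$ whose adjoint $X\to X^*$ is an isomorphism of pairs. It is a \emph{Pauli code} if $(P,\omega)$ is isomorphic, for some free module $N$, to $N\oplus N^*$ with the \emph{standard form}
$$\bigl((u,\xi),(v,\eta)\bigr)\mapsto\eta(u)-\xi(v).$$
A \emph{trivial code} is one isomorphic to $(N\oplus N^*,N)$ with the standard form. Codes are \emph{equivalent} if they become isomorphic after coarse-graining and adding trivial codes.
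\end{definition}

This is the usual dictionary \cite{Haah13}. The module $P$ is the group of finitely supported Pauli operators modulo phases, $\omega$ records commutators, and $L$ is the stabilizer group. The equality $L=L^\perp$ is the topological condition. Isometries of $P$ are Clifford QCAs modulo Pauli operators.

\subsection{Excitations}\label{sub.exc}

For a pair $X$ and $i\geq1$, set $E^i(X)=\Ext^i_R(M,R)$. Coarse-graining does not change this vector space. Up to indexing, these are the charge modules of \cite{RY}; in particular $E^1$ is the group of point charges of a code.

\begin{definition}
A pair $X$ is \emph{mobile} if $E^i(X)$ is finite for every $i\geq1$.
\end{definition}

Let $X$ be a code, and choose a surjection $F\to L$ from a finitely generated free module. Then $\omega$ embeds $M$ in $F^*$. So at a prime of height $h\geq 1$, the module $M$ has projective dimension at most $h-1$. Consequently, for every code,
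\begin{equation}\label{eq.top}
E^D(X)=0\quad\text{and}\quad E^{D-1}(X)\text{ is finite.}
\end{equation}

\begin{remark}\label{rem.bounded}
Take a Pauli code of scale $1$, and let $I_\ell$ be the kernel of $R_1\to k[\bZ^D/\Lambda_\ell]$. On the torus of side $\ell$, the number of logical qudits is $\dim_k M/I_\ell M-\ell^D\operatorname{rank}M$. If $\ell$ is prime to $p$, then $R_1/I_\ell$ is a product of fields, and each maximal ideal containing $I_\ell$ at which $M$ is not free contributes at least $1$ to this number. Any finite set of maximal ideals contains a common such $I_\ell$. So if the degeneracy is bounded, then $M$ is locally free away from finitely many points, and the code is mobile.
\end{remark}

Let $K_\bullet=K^\ell_\bullet$ be the cellular chain complex, over $k$, of the cubulation of $\bR^D$ with vertex set $\Lambda_\ell$. It is a free resolution of the trivial module $k$. Subdivision gives chain maps $K^{\ell m}_\bullet\to K^\ell_\bullet$. For $1\leq j\leq D-1$, define the \emph{test pair}
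$$T_j=T_j^\ell=(K_j,\partial K_{j+1}).$$
Passing to the dual cubulation gives $T_j^*\cong T_{D-j}$.

A \emph{$j$-membrane} in $X$ is a morphism $T_j^\ell\to X$. In a code, this assigns a Pauli operator to each $j$-cell so that closed membranes are stabilizers; an open membrane then creates an excitation along its boundary. Let $A_j(X)$ be the vector space of $j$-membranes at all scales, where two are identified if their difference becomes null after subdivision. I call $A_1(X)$ the group of \emph{mobile particles}.

\begin{lemma}\label{lem.duality}
For $1\leq j\leq D-1$ there are isomorphisms, natural in $X$,
$$A_j(X)\cong\varinjlim_\ell \HH^j(\Lambda_\ell;M)\cong\Hom_R(E^{D-j}(X),I),$$
where $I$ is the sum of the injective hulls of the simple $R$-modules. Hence a morphism induces zero, or an isomorphism, on $A_j$ exactly when it does so on $E^{D-j}$. If $E^{D-j}(X)$ is finite, so is $A_j(X)$.
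\end{lemma}
\begin{proof}
Since $K_j$ is free, the $j$-membranes modulo those with image in $L$ are the $M$-valued $j$-cocycles of $\Lambda_\ell$. The membranes vanishing on $\partial K_{j+1}$ are the $P$-valued cocycles. These are the $P$-valued coboundaries, because $\HH^j(\Lambda_\ell;P)=0$ for $j\neq D$, and they map onto the $M$-valued coboundaries. Subdivision induces restriction to a sublattice. This gives the first isomorphism.

By Shapiro's lemma, $\HH^j(\Lambda_\ell;M)=\Ext^j_R(R/I_\ell,M)$, where $I_\ell\subset R$ is generated by the elements $\lambda-1$ with $\lambda\in\Lambda_\ell$. These ideals are cofinal among ideals of finite codimension. So the colimit is the sum $\bigoplus_{\mathfrak m}\HH^j_{\mathfrak m}(M)$ of local cohomology modules over all maximal ideals. The second isomorphism is now local duality \cite[Theorem 3.5.8]{BH}. Finally, $\Hom_R(-,I)$ is exact and faithful, and preserves finite length.
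\end{proof}

The quotient $M_j=K_j/\partial K_{j+1}$ is a $j$th syzygy of $k$. So $E^i(T_j)=\Ext^{i+j}_R(k,R)$ is $k$ for $i=D-j$ and zero otherwise, and $A_i(T_j)=0$ for $i\neq j$. The sequences $0\to M_i\to K_{i-1}\to M_{i-1}\to0$, with $M_0=k$, give $\HH^j(\Lambda_\ell;M_j)\cong\HH^0(\Lambda_\ell;k)$. This shows that $A_j(T_j)$ is the line spanned by the identity membrane.

The next lemma says that a mobile code without its form is standard. Its proof is an argument from stable module theory in the tradition of \cite{Horrocks,AB}.

\begin{lemma}\label{lem.standard}
Let $X$ be a mobile code. Choose membranes, at any common scale, representing bases of $A_1(X),\dots,A_{D-1}(X)$. Let $f:T\to X$ be their sum, so that $T$ is a finite sum of test pairs. Then there is a morphism $g:X\to T$ such that $\id_X-fg$ is null.
\end{lemma}
\begin{proof}
The morphism $f$ induces an isomorphism on every $A_j$. By Lemma~\ref{lem.duality} and \eqref{eq.top}, it induces one on $E^i$ for all $i\geq1$. Let $M_T$ be the quotient module of $T$. Choose a finitely generated free module $F$ and an exact sequence
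$$0\to N\to M_T\oplus F\xrightarrow{(f,v)}M\to0.$$
The long exact sequence gives $\Ext^i_R(N,R)=0$ for $i\geq1$. Since $R$ has finite global dimension, $N$ is projective. Therefore $\Ext^1_R(M,N)\to\Ext^1_R(M_T\oplus F,N)$ is injective. It kills the class of the sequence, so the sequence has a splitting $(\bar g,u)$.

Lift $\bar g$ to a morphism $g:X\to T$, and lift $v$ to $\tilde v:F\to P$. The composite $e:P\to M\xrightarrow{u}F\xrightarrow{\tilde v}P$ vanishes on $L$, and $\id-fg-e$ has image in $L$.
\end{proof}

\section{The invariants and the examples}\label{sec.examples}

By Lemma~\ref{lem.standard}, what remains to be understood is the alternating forms on sums of test pairs, modulo exact forms and subdivision. I compute the off-diagonal entries in \S\ref{sub.braid} and the diagonal entries in \S\ref{sub.self}.

\subsection{Braiding}\label{sub.braid}

Let $\cF^{a,b}$ be the colimit, under subdivision, of the spaces of local $\Lambda_\ell$-invariant bilinear maps $K^\ell_a\times K^\ell_b\to k$. It vanishes unless $0\leq a,b\leq D$. Precomposition with $\partial$ in the first and second variables gives commuting differentials $\delta_1$ and $\delta_2$, which are exchanged by $\dagger$.

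\begin{lemma}\label{lem.rows}
The $\delta_1$-cohomology of $\cF$ is $k$ in bidegree $(D,0)$ and zero elsewhere. The $\delta_2$-cohomology is $k$ in bidegree $(0,D)$ and zero elsewhere. If $p=2$ and $j\geq1$, then every symmetric element of $\cF^{j,j}$ is represented by an alternating map, and so equals $\beta+\beta^\dagger$ for some $\beta$.
\end{lemma}
\begin{proof}
An invariant functional on $K_b^\ell$ takes the same value on all parallel $b$-cells. A $b$-cell of scale $p\ell$ consists of $p^b$ of these. So for $b\geq1$ every invariant functional is killed by subdivision, while for $b=0$ the functional is preserved.

At a fixed scale, the $b$th row is $\Hom_R(K_b,K_\bullet^*)$. The complex $K_\bullet^*$ computes the compactly supported cohomology of $\bR^D$, and $K_b$ is free. So the row has cohomology only in degree $D$. There it is the space of invariant functionals on $K_b$, by the map $\phi\mapsto\sum_u\phi(u,-)$, where $u$ runs over the oriented $D$-cells. This map commutes with subdivision. The first claim follows, and the second follows by symmetry.

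For the third, if $p=2$ and $\phi$ is symmetric, then $v\mapsto\phi(v,v)$ is an invariant linear functional. It dies under subdivision, and \eqref{eq.triangular} applies.
\end{proof}

For $a,b\geq0$ define, in bidegree $(a,b)$,
$$V^{a,b}=\frac{\ker\delta_1\delta_2}{\im\delta_1+\im\delta_2},\qquad U^{a,b}=\frac{\ker\delta_1\cap\ker\delta_2}{\im\delta_1\delta_2}.$$
These are the Aeppli and Bott--Chern groups of the double complex. For $1\leq a,b\leq D-1$, the forms on $T_a\times T_b$ make up $\ker\delta_1\delta_2$. The null ones make up $\ker\delta_1+\ker\delta_2$, which equals $\im\delta_1+\im\delta_2$ by Lemma~\ref{lem.rows}. Thus a form has class zero in $V^{a,b}$ exactly when it becomes null after subdivision.

\begin{proposition}\label{prop.V}
The space $V^{a,b}$ is one-dimensional if $a+b=D$, and zero otherwise. For $a,b\geq1$, the space $U^{a,b}$ is one-dimensional if $a+b=D+1$, and zero otherwise.
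\end{proposition}
\begin{proof}
Let $a\geq0$ and $b\geq1$, so that the $b$th row is exact. I claim that $\delta_1:V^{a,b}\to U^{a+1,b}$ is bijective. If $\psi$ is killed by both differentials, then $\psi=\delta_1\phi$ with $\delta_1\delta_2\phi=0$. If $\delta_1\phi=\delta_1\delta_2\eta$, then $\phi-\delta_2\eta\in\im\delta_1$. This proves the claim. In the same way, $\delta_2:V^{a+1,b-1}\to U^{a+1,b}$ is bijective.

Hence $U^{a+1,b}\cong V^{a,b}\cong V^{a+b,0}$. Since $\delta_2$ is injective on the bottom row, $V^{n,0}$ is the $\delta_1$-cohomology in bidegree $(n,0)$, for every $n\geq0$. Apply Lemma~\ref{lem.rows}.
\end{proof}

The one surviving class has a simple meaning. For $a+b=D$, let $\Pi$ and $\Pi'$ be the sums of the oriented cells in $\bR^a\times0$ and in $0\times\bR^b$. Set
$$\operatorname{lk}(\phi)=\phi(\Pi,\Pi').$$
The sum is finite by locality. It is unchanged by subdivision, and vanishes on $\im\delta_1+\im\delta_2$ because $\Pi$ and $\Pi'$ have no boundary. Let $\iota(u,v)$ be the intersection number of $u$ with a fixed small generic translate of $v$. Then $\delta_1\delta_2\iota=0$ and $\operatorname{lk}(\iota)=\pm1$. So $\operatorname{lk}:V^{a,b}\to k$ is an isomorphism. Evaluating on $\iota$ also shows that, for $D=2j$, the involution $\dagger$ acts on $V^{j,j}$ by $(-1)^j$.

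\begin{definition}
Let $X$ be a code, and let $f$ and $f'$ represent $x\in A_j(X)$ and $x'\in A_{D-j}(X)$. Their \emph{braiding} is $B(x,x')=\operatorname{lk}\bigl(\omega(f-,f'-)\bigr)\in k$.
\end{definition}

This is the commutator of two infinite flat membrane operators that cross at a point. It is well defined and bilinear. Since $\dagger$ is an isomorphism $V^{a,b}\to V^{b,a}$, the braiding on $A_{D-j}\times A_j$ is a fixed nonzero multiple of the transpose of the braiding on $A_j\times A_{D-j}$. For $D=2j$ the multiple is $(-1)^{j+1}$.

\subsection{Self-statistics}\label{sub.self}

If $p$ is odd, then a null alternating form $\phi$ is exact, since $\phi=\frac12\phi-\frac12\phi^\dagger$. So the braiding sees everything. For $p=2$ there is a further invariant, and I assume $p=2$ in this subsection. For $j\geq1$ set
$$O_j=\frac{\{\phi\in\cF^{j,j}:\phi=\phi^\dagger,\ \delta_1\delta_2\phi=0\}}{\{\beta+\beta^\dagger:\beta\in\im\delta_1+\im\delta_2\}}.$$
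By Lemma~\ref{lem.rows}, for $j\leq D-1$ this is the group of alternating forms on $T_j$, modulo exact forms and subdivision.

\begin{proposition}\label{prop.O}
The group $O_j$ has order $2$ if $1\leq j\leq D/2$, and vanishes if $j>D/2$. If $D=2j$, then its nonzero element is $\beta+\beta^\dagger$, for any form $\beta$ with $\operatorname{lk}(\beta)=1$.
\end{proposition}
\begin{proof}
Given a representative $\phi$ of a class in $O_j$, write $\phi=\beta+\beta^\dagger$ and set $\sigma(\phi)=\delta_1\delta_2\beta$. This is symmetric because $\delta_1\delta_2\phi=0$. Another choice of $\beta$ differs by a symmetric element, which has the form $\eta+\eta^\dagger$, and so changes $\sigma(\phi)$ by a trivial element. If $\beta\in\im\delta_1+\im\delta_2$ then $\sigma(\phi)=0$. So $\sigma:O_j\to O_{j+1}$ is a well-defined homomorphism.

Suppose that $\sigma(\phi)$ is trivial. Then $\delta_1\delta_2\beta=\gamma+\gamma^\dagger$, and we may take $\gamma\in\im\delta_2$. Applying $\delta_2$ gives $\delta_2\gamma^\dagger=0$, that is, $\delta_1\gamma=0$. So $\gamma$ has a class in $U^{j+1,j+1}$. If this class is zero, write $\gamma=\delta_1\delta_2\eta$. Then
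\begin{equation}\label{eq.betaprime}
\beta'=\beta+\eta+\eta^\dagger\quad\text{satisfies}\quad\delta_1\delta_2\beta'=0,\qquad\beta'+\beta'^\dagger=\phi.
\end{equation}
If the class of $\beta'$ in $V^{j,j}$ is also zero, then $\phi$ is trivial in $O_j$. Proposition~\ref{prop.V} now leaves three cases.
\begin{itemize}
\item If $2j\notin\{D-1,D\}$, both groups vanish and $\sigma$ is injective.
\item If $2j=D$, then $U^{j+1,j+1}=0$. So $\ker\sigma$ is contained in the image of $V^{j,j}\cong k$ under $\beta'\mapsto\beta'+\beta'^\dagger$.
\item If $2j=D-1$, then $V^{j,j}=0$. Any two nonzero elements of $\ker\sigma$ have nonzero classes in $U^{j+1,j+1}\cong k$. Their sum then has class zero, so they are equal.
\end{itemize}
Since $O_{D+1}=0$, descending induction gives $O_j=0$ for $j>D/2$. For $j_0=\lfloor D/2\rfloor$ it follows that $O_{j_0}=\ker\sigma$ has order at most $2$, and there are injections $O_1\hookrightarrow\dots\hookrightarrow O_{j_0}$.

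It remains to show that $O_1\neq0$. Let $\kappa\in\cF^{0,0}$ be the Kronecker pairing of vertices, and put $\phi_1=\delta_1\delta_2\kappa$. Suppose that $\phi_1$ is trivial in $O_1$. As $U^{1,1}=0$, the argument leading to \eqref{eq.betaprime} gives $\eta$ with $\delta_1\delta_2(\kappa+\eta+\eta^\dagger)=0$. As $V^{0,0}=0$, this means that $\kappa=\eta+\eta^\dagger$. That is impossible, because $\kappa(v,v)=1$ for every vertex $v$ at every scale.
\end{proof}

\begin{definition}
Let $X$ be a qubit code, let $j\leq D/2$, and let $f$ represent $x\in A_j(X)$. The \emph{self-statistics} of $x$ is the class $w(x)=[f^*\omega]\in O_j\cong\mathbb F_2$.
\end{definition}

This is well defined by Lemma~\ref{lem.null}. We have $(f+f')^*\omega=f^*\omega+f'^*\omega+\beta+\beta^\dagger$ with $\beta=\omega(f-,f'-)$. So Propositions~\ref{prop.V} and~\ref{prop.O} give:

\begin{corollary}\label{cor.w}
If $j<D/2$, then $w$ is linear on $A_j(X)$. If $j=D/2$, then $w$ is a quadratic form with polarization $B$. \qed
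\end{corollary}

\begin{remark}
The generator $\phi_1(u,v)=\kappa(\partial u,\partial v)$ makes two edge operators anticommute when they share exactly one endpoint. This is the algebra of hopping operators of a fermion \cite{LW}. Lattice statistics for extended excitations are studied, by other methods, in \cite{FHH,KLXHC}.
\end{remark}

\subsection{The toric codes}\label{sub.toric}

Let $\phi$ be an alternating form on $T_j$. Give the pair
$$T_j\oplus T_j^*=\bigl(K_j\oplus K_j^*,\ \partial K_{j+1}\oplus\{\text{cocycles}\}\bigr)$$
the form $\bigl((u,\xi),(v,\eta)\bigr)\mapsto\eta(u)-\xi(v)+\phi(u,v)$. If $\phi=\gamma-\gamma^\dagger$, then $(u,\xi)\mapsto(u,\xi+\gamma(-,u))$ identifies this with the standard form.

The submodule is isotropic. Suppose that $(u,\xi)$ is orthogonal to it. Then $u$ is killed by all coboundaries, so it is a cycle and hence a boundary. It follows that $\xi$ vanishes on boundaries. Thus we have a mobile Pauli code.

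\begin{definition}
For $1\leq j\leq D/2$, let $\cR_j$ be this code with $\phi=0$. For $p=2$ and $1\leq j<D/2$, let $\cS_j$ be this code with $\phi$ representing the nonzero element of $O_j$.
\end{definition}

For $j=1$ one may take $\phi=\phi_1$, and the proof of Proposition~\ref{prop.O} produces the others as $\sigma^{j-1}(\phi_1)$. By Corollary~\ref{cor.complete} below, the choice does not affect the equivalence class of $\cS_j$.

The excitations of either code have a basis $e\in A_j$, $m\in A_{D-j}$, coming from the two summands. The form between the summands corresponds to the identity of $T_j^*$, which is nonzero in $A_{D-j}(T_j^*)$. So $B(e,m)\neq0$. In $\cR_j$ the form vanishes on each summand separately; in particular, if $D=2j$ then $A_j(\cR_j)$ is a hyperbolic plane. For qubits, $w(e)=0$ in $\cR_j$ and $w(e)=1$ in $\cS_j$.

\section{Proof of the Main Theorem}\label{sec.proof}

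I will write $A(X)$ for the graded vector space $\bigoplus_jA_j(X)$, equipped with $B$ and, when $p=2$, with $w$. It takes direct sums of codes to orthogonal sums, and vanishes on trivial codes. So it is an invariant of equivalence.

\subsection{Splitting off a subcode}

\begin{lemma}\label{lem.embed}
Let $X_0$ and $X$ be codes, and let $h:X_0\to X$ be a morphism such that $\omega_0-h^*\omega$ is exact. Then the sum of $X$ and a trivial code is isomorphic to $X_0\oplus X'$ for some code $X'$.
\end{lemma}
\begin{proof}
Write $\omega_0-h^*\omega=\beta-\beta^\dagger$, where $\beta$ vanishes on $P_0\times L_0$. Let $\tilde X$ be the sum of $X$ and the trivial code $(P_0\oplus P_0^*,P_0)$. The map
$$i:P_0\to\tilde P,\qquad i(v)=\bigl(h(v),\,v,\,\beta(-,v)\bigr)$$
sends $L_0$ into $\tilde L$ and satisfies $i^*\tilde\omega=\omega_0$. Since $\omega_0$ is nonsingular, $\tilde P$ is the orthogonal sum of $iP_0$ and a projective, hence free, module $P'$.

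Suppose that $iu+u'\in\tilde L$ with $u'\in P'$. Pairing with $iL_0$ shows that $u\in L_0^\perp=L_0$. So $\tilde L=iL_0\oplus L'$ with $L'\subset P'$. Since $\tilde L=\tilde L^\perp$, the module $L'$ is its own orthogonal in $P'$.
\end{proof}

\begin{theorem}\label{thm.split}
Let $X_0$ be a mobile code and $X$ any code. Suppose that $\theta:A(X_0)\to A(X)$ is a graded linear map preserving $B$ and, if $p=2$, also $w$. Then $X$ is equivalent to $X_0\oplus X'$ for some code $X'$.
\end{theorem}
\begin{proof}
Choose a homogeneous basis of $A(X_0)$. Represent it by $f_0:T\to X_0$, and represent its image under $\theta$ by $f:T\to X$. Here $T$ is a finite sum of test pairs. View $f_0^*\omega_0-f^*\omega$ as a matrix of forms indexed by the basis.

Every entry has class zero in the relevant $V^{a,b}$. Indeed, that group vanishes if $a+b\neq D$, and otherwise $\theta$ preserves $B$. If $p=2$, every diagonal entry also has class zero in $O_j$, since either $O_j=0$ or $\theta$ preserves $w$. After subdividing, the off-diagonal entries are therefore null and the diagonal entries are exact. So $f_0^*\omega_0-f^*\omega$ is exact.

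At this scale, Lemma~\ref{lem.standard} gives $g:X_0\to T$ with $\id-f_0g$ null. Put $h=fg$. Modulo exact forms, and using Lemma~\ref{lem.null} in the last step,
$$h^*\omega=g^*f^*\omega\equiv g^*f_0^*\omega_0\equiv\omega_0.$$
Now apply Lemma~\ref{lem.embed}.
\end{proof}

\begin{corollary}\label{cor.complete}
Two mobile codes $X_0$ and $X$ are equivalent if and only if $A(X_0)\cong A(X)$.
\end{corollary}
\begin{proof}
Suppose that the invariants are isomorphic, and let $X'$ be as in Theorem~\ref{thm.split}. Counting dimensions gives $A(X')=0$. By Lemma~\ref{lem.duality} and \eqref{eq.top}, $E^i(X')=0$ for all $i\geq1$. So $M'$ is projective, and $P'=L'\oplus N$ with both summands free.

The form identifies $L'$ with $N^*$. Write $\omega'|_N=\gamma-\gamma^\dagger$, and define $t:N\to L'$ by $\omega'(u,tv)=-\gamma(u,v)$ for $u\in N$. The graph of $t$ is an isotropic complement to $L'$. Hence $X'$ is trivial.
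\end{proof}

\subsection{Remote detectability}

In \cite{JF} it is an axiom that every excitation is detected by braiding. For codes, it follows from the topological condition.

\begin{proposition}\label{prop.detect}
Let $X$ be a code, and suppose that $x\in A_j(X)$ braids trivially with all of $A_{D-j}(X)$. If $X$ is mobile, or if $j=1$, then $x=0$.
\end{proposition}
\begin{proof}
Let $s:T_j\to X$ represent $x$. Since $X\cong X^*$, it suffices to show that the form $\omega(-,s-)$ on $X\times T_j$ becomes null after subdivision.

Suppose that $X$ is mobile, and let $f:T\to X$ represent a basis of $A(X)$. By Proposition~\ref{prop.V}, we may subdivide so that $\omega(f-,s-)$ is null. Take $g$ as in Lemma~\ref{lem.standard}. Then both terms in
$$\omega(-,s-)=\omega(fg-,s-)+\omega\bigl((\id-fg)-,s-\bigr)$$
are null.

Now let $X$ be arbitrary and $j=1$. The form is a morphism $u:X\to T_1^*\cong T_{D-1}$. The hypothesis says that $u$ induces zero on $A_{D-1}$. By Lemma~\ref{lem.duality}, it induces zero on $E^1$. Since $K_D\cong R$, the extension $0\to K_D\to K_{D-1}\to M_{D-1}\to0$ therefore splits when pulled back along the induced map $M\to M_{D-1}$. So that map lifts to $M\to K_{D-1}$. The lift gives a morphism vanishing on $L$, whose difference from $u$ has image in $\partial K_D$. Hence $u$ is null.
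\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fracton}]
Let $Y$ be a three-dimensional Pauli code. By \eqref{eq.top} and Lemma~\ref{lem.duality}, $A_1(Y)$ is finite. Choose a basis of it. If $p=2$, choose the basis so that the linear functional $w$ is nonzero on at most one member. By Proposition~\ref{prop.detect}, there are elements of $A_2(Y)$ dual to this basis under $B$.

These choices define a map $A(\cR_1^{\oplus n}\oplus\cS_1^{\oplus\epsilon})\to A(Y)$ preserving $B$ and $w$, with $n+\epsilon=\dim A_1(Y)$. Theorem~\ref{thm.split} gives a complementary code $X$, which is a Pauli code after adding a trivial one.

Counting dimensions gives $A_1(X)=0$, so $E^2(X)=E^3(X)=0$. Hence the quotient module of $X$ has projective dimension at most $1$, and its stabilizer module is free. Finally, $n$ and $\epsilon$ are determined by $\dim A_1(Y)$ and by whether $w$ vanishes.
\end{proof}

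For a mobile code $X$, Proposition~\ref{prop.detect} says that $B$ is a perfect pairing of $A_j(X)$ with $A_{D-j}(X)$. Choosing bases as in the last proof, for each $j<D/2$, gives an isomorphism
\begin{equation}\label{eq.offmiddle}
\bigoplus_{j\neq D/2}A_j(X)\cong A\Bigl(\bigoplus_{j<D/2}\cR_j^{\oplus n_j}\oplus\cS_j^{\oplus\epsilon_j}\Bigr)
\end{equation}
for unique $n_j\geq0$ and $\epsilon_j\in\{0,1\}$, with $\epsilon_j=0$ if $p$ is odd. By Corollary~\ref{cor.complete}, this already proves the Main Theorem for odd $D$, and in particular for $D=3$.

\subsection{The anomaly in even dimensions}\label{sub.anomaly}

So far the classification has not used that $P$ is the module of Pauli operators of a lattice of qudits. That hypothesis constrains the middle degree.

\begin{proposition}\label{prop.anomaly}
Let $D=2j$, and let $X$ be a mobile Pauli code. Then $A_j(X)$ is a sum of hyperbolic planes, for the form $B$ if $p$ is odd and for the form $w$ if $p=2$.
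\end{proposition}

If $p$ is odd and $j$ is even, then $B$ is a nondegenerate alternating form, and there is nothing to prove. So assume that $p=2$ or that $j$ is odd. Then $A_j(X)$ is a nonsingular quadratic space, and $(-1)^j=-1$ in $k$.

I will use two results of Ranicki. To state them, let $(W,q)$ be a nonsingular quadratic space over $k$, and choose a bilinear form $\rho$ with $\rho(x,x)=q(x)$. The product of $(W,q)$ with the torus $\bR^D/\bZ^D$ is a $D$-dimensional quadratic Poincar\'e complex $(C,\psi)$ over $R_1$ \cite[\S8]{Ranicki80}. Its cochain modules are $C^i=K_i^*\otimes W$. On $C^j\times C^j$ one has $\psi_0=\mu\otimes\rho$, where $\mu$ is the cup product evaluated on the fundamental class.
\begin{enumerate}
\item[(a)] Product with the torus is an injection from the Witt group $L_0(k)$ to $L_D(k[\bZ^D])$. This is the splitting theorem for Laurent extensions \cite{Ranicki73,Ranicki92}, applied $D$ times. The projective and free $L$-groups agree here by \cite{Swan}.
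\item[(b)] The class of $(C,\psi)$ is represented by its \emph{instant surgery obstruction} \cite[Proposition 4.3]{Ranicki80}. This is a nonsingular $(-1)^j$-quadratic form on the stably free module
$$P_W=\coker\bigl(C^{j-1}\oplus C_{j+2}\to C^j\oplus C_{j+1}\bigr),\qquad(x,y)\mapsto(\partial^*x,\ \chi x+\partial y),$$
where $\chi$ is the Poincar\'e duality map up to sign. The quadratic form is induced by the bilinear map $\bigl((\xi,u),(\eta,v)\bigr)\mapsto\psi_0(\xi,\eta)+\xi(\partial v)$.
\end{enumerate}
As usual, $R$-valued sesquilinear forms are identified with local $k$-bilinear maps by taking the constant coefficient.

\begin{proof}[Proof of Proposition~\ref{prop.anomaly}]
I first build a code from $(W,q)$. Let $\omega$ be the alternating form on $P_W$ underlying the quadratic form in (b), and let $L_W$ be the image of $C_{j+1}$. An element $(\xi,u)$ is orthogonal to $L_W$ exactly when $\xi$ is a cocycle. Since $j<D$, this means that $\xi$ is a coboundary, which is to say that $(\xi,u)\in L_W$. So $X_W=(P_W,L_W)$ is a code.

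The natural map $C^j\to P_W$ is a morphism $T_j^*\otimes W\to X_W$, and induces an isomorphism of quotient modules. Since $T_j^*\cong T_j$, the code $X_W$ is mobile and $A(X_W)=W$, in degree $j$.

The cup product $\mu$ vanishes on pairs of coboundaries, so it is a form on $T_j^*\times T_j^*$. Put $c=\operatorname{lk}(\mu)$. Between the membranes of $x,x'\in W$, the form $\omega$ is $\rho(x,x')\mu-\rho(x',x)\mu^\dagger$. Hence
$$B(x,x')=c\bigl(\rho(x,x')+\rho(x',x)\bigr),\qquad\text{and}\qquad w(x)=c\,q(x)\ \text{ if }p=2,$$
the latter by Proposition~\ref{prop.O}. The constant $c$ does not depend on $W$, and is nonzero by Proposition~\ref{prop.detect}. We may therefore choose $(W,q)$ to be a rescaling of $A_j(X)$ such that $A(X_W)\cong A_j(X)$.

By \eqref{eq.offmiddle} and Corollary~\ref{cor.complete}, $X$ is equivalent to the sum of $X_W$ and a Pauli code. So at some scale $\ell$, the sum of $(P_W,\omega)$ and a standard form is standard. If $p$ is odd, then an alternating form has a unique quadratic refinement, and $P_W$ is zero in $L_D(R_\ell)$.

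If $p=2$, then an invariant quadratic refinement of a standard form is determined by its values on the basis vectors. So it is a sum, over unit cells, of copies of one quadratic space over $\mathbb F_2$. Doubling the scale puts an even number of copies in each unit cell. The Arf invariant of their sum vanishes, so $P_W$ is zero in $L_D(R_{2\ell})$.

Restriction of scalars to a sublattice replaces the torus in the construction of $C$ by a finite cover, which is again a torus. So (a) applies at every scale. It shows that $(W,q)$ is zero in the Witt group, and is therefore a sum of hyperbolic planes.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $X$ be a mobile Pauli code. If $D$ is even, Proposition~\ref{prop.anomaly} identifies $A_{D/2}(X)$ with $A(\cR_{D/2}^{\oplus n})$, where $2n=\dim A_{D/2}(X)$. Together with \eqref{eq.offmiddle}, this shows in every dimension that $A(X)$ is isomorphic to the invariant of exactly one of the listed stacks. By Corollary~\ref{cor.complete}, $X$ is equivalent to that stack and to no other.
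\end{proof}

\end{document}
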